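\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{\textbf{Multiplicative renormalization of the refined Gribov-Zwanziger action in linear and non-linear covariant gauges}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that the BRST invariant refined Gribov-Zwanziger action, built with the complete gauge invariant field $A^h_\mu$, is multiplicatively renormalizable to all orders in four Euclidean dimensions. The proof covers a class of gauges containing the linear covariant, Curci-Ferrari and maximal Abelian gauges, and it includes a BRST exact infrared mass for the Stueckelberg field. In the existing proofs, which concern linear gauges, this field is renormalized by an undetermined power series and its mass term requires infinitely many gauge parameters. We find that one factor $Z_h$ is enough, provided the traceless anti-Hermitian part of the matrix $h$ is taken as the elementary field. Apart from $Z_h$ and a linear renormalization of the infrared mass, all factors are fixed by ordinary Yang-Mills theory. In the linear covariant gauges $Z_h$ is the only new factor, and we evaluate it at two loops.
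\end{abstract}

\section{Introduction}

The Landau condition $\partial_\mu A^a_\mu=0$ does not select a unique configuration on each gauge orbit \cite{Gribov}. In the Gribov-Zwanziger approach the infinitesimal copies are removed by integrating only over the region where the Faddeev-Popov operator $\mathcal{M}(A)=-\partial_\mu D_\mu(A)$ is positive. In practice one adds to the action the horizon term
\begin{equation}
\gamma^4H(A)=\gamma^4\int d^4x\,d^4y\;f^{abc}A^b_\mu(x)\,[\mathcal{M}^{-1}(A)]^{ad}(x,y)\,f^{dec}A^e_\mu(y)\,,
\end{equation}
where $\gamma$ is the Gribov parameter and the coupling has been absorbed into $A_\mu$. This term can be localized, and the resulting theory is renormalizable \cite{Zwanziger}. The same holds for its refined version, which includes two condensates of dimension two \cite{RGZ}. A recent review is given in \cite{Review}.

To leave the Landau gauge, one evaluates the horizon function and the condensates on the gauge invariant transverse field \cite{BRST,Local}
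\begin{equation}
B_\mu\equiv A^h_\mu=h^{-1}A_\mu h+h^{-1}\partial_\mu h\,,\qquad \partial_\mu B_\mu=0\,, \label{B}
\end{equation}
where $h=e^{\xi}\in SU(N)$ and $\xi$ is a dimensionless Stueckelberg field. Capri, Fiorentini, Pereira, Sobreiro, Sorella and Terin \cite{Aspects} studied the renormalization of this model in the linear covariant gauges, in the approximation in which $A^h_\mu$ is replaced by the transverse part of $A_\mu$. The approximation was removed in \cite{Full}, following the treatment of the operator $A^h_\mu A^h_\mu$ in \cite{Amin}, and a fermionic horizon term was added in \cite{Fermion}.

These results have two limitations. The first is that the renormalization is not multiplicative. The Ward identities employed allow a redefinition $\xi^a\to\xi^a+f^{ab}(\xi)\xi^b$ with an undetermined power series $f^{ab}$, so that infinitely many constants have to be computed at each loop order. This affects the infrared regularization as well. The propagator of $\xi$ behaves like $\alpha/p^4$, where $\alpha$ is the gauge parameter, and in \cite{Rxi} it was regulated by inserting a term $\mu^2\xi$ in the gauge condition. Renormalization turns this term into an arbitrary function of $\xi$, whose coefficients form an infinite set of gauge parameters.

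The second limitation is that the proofs rely on the linearity of the gauge condition. The model was formulated in the Curci-Ferrari gauges in \cite{CF}. In \cite{Universal} it was extended to color invariant gauges connected to the Landau gauge, where renormalizability was stated to follow by repeating the earlier analysis. Gauges which break color invariance, such as the maximal Abelian gauge, were left there as an open problem.

In this paper both limitations are removed. We work with the complete field \eqref{B}, in any Lorentz covariant gauge of renormalizable type which preserves the diagonal color rotations, the color permutations and charge conjugation. We prove that the whole matrix $h$ is renormalized by a single number $Z_h$. The infrared regulator needs two parameters in general, and only one in the color invariant gauges. The gauge sector keeps the counterterms of ordinary Yang-Mills theory, and the horizon sector keeps those of the Landau gauge. In the linear covariant gauges, where the last property is known for the anomalous dimensions of $A^h_\mu$ and of the mass parameters \cite{Amin,Universal}, we also obtain
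\begin{equation}
\gamma_h=\frac{C_F}{2}\,\alpha\,a+\frac{C_FN}{8}\,\alpha(\alpha+8)\,a^2+O(a^3)\,,\qquad a=\frac{g^2}{16\pi^2}\,,\quad C_F=\frac{N^2-1}{2N}\,, \label{gammah}
\end{equation}
for the anomalous dimension of $h$.

The proof has two ingredients. The first is the invariance under multiplication of $h$ from the right by a constant matrix. We implement it by the method devised by Br\'ezin, Zinn-Justin and Le Guillou for the two-dimensional sigma model \cite{BZL}; see also \cite{STT} for sigma model fields in a different four-dimensional gauge fixing. A rigid rotation of the horizon sector alone already appears in \cite{Aspects}, where it is restored by means of extra fields. As far as we know, its non-linear action on $h$ has not been used to constrain the counterterms of this model. The second ingredient is the Faddeev-Popov argument, which reduces two sectors of the model exactly to known theories. It takes the place of the gauge-fixing and antighost equations, which are lost in non-linear gauges.

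Sect.~2 defines the model and Sect.~3 lists its Ward identities. The all order result is stated and proven in Sect.~4. Sect.~5 contains the calculation of $Z_h$, and Sect.~6 our conclusions. Infrared power counting and the quantum numbers are collected in two Appendices.

\section{The model}

\subsection{The local action}

Let $\g$ be the space of traceless anti-Hermitian $N\times N$ matrices, with basis $t^a$ obeying $[t^a,t^b]=f^{abc}t^c$ and $\tr\,t^at^b=-\frac12\delta^{ab}$. We write $A_\mu=A^a_\mu t^a$, $D_\mu(A)=\partial_\mu+[A_\mu,\,\cdot\,]$ and
\begin{equation}
S_{\rm YM}[A]=\frac{1}{4g^2}\int d^4x\,F^a_{\mu\nu}F^a_{\mu\nu}=S_{\rm YM}[B]\,.
\end{equation}
The horizon function, the condensates and the constraint in \eqref{B} are described by \cite{Full}
\begin{eqnarray}
S_H[B,\chi]&=&\int d^4x\,\Big\{\tau^a\partial_\mu B^a_\mu+\bar\eta^a\partial_\mu D^{ab}_\mu(B)\eta^b+\bar\varphi^{ac}_\nu\partial_\mu D^{ab}_\mu(B)\varphi^{bc}_\nu-\bar\omega^{ac}_\nu\partial_\mu D^{ab}_\mu(B)\omega^{bc}_\nu\nonumber\\
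&&+\gamma^2f^{abc}B^a_\mu(\varphi^{bc}_\mu+\bar\varphi^{bc}_\mu)+\frac{m^2}{2}B^a_\mu B^a_\mu-M^2(\bar\varphi^{ab}_\mu\varphi^{ab}_\mu-\bar\omega^{ab}_\mu\omega^{ab}_\mu)\Big\}\,, \label{SH}
\end{eqnarray}
where
\begin{equation}
\chi=\{\tau,\eta,\bar\eta,\varphi,\bar\varphi,\omega,\bar\omega\}\,.
\end{equation}
The usual factors of $i$ are absorbed into the Lagrange multipliers, and the gluon mass squared of \cite{RGZ} is $g^2m^2$ in our normalization. The parameters $(\gamma^2,m^2,M^2)$, called the masses below, are treated as independent. Their gap equations are imposed after renormalization.

If $B_\mu$ is regarded as an elementary field, then
\begin{equation}
S_L[B,\chi]=S_{\rm YM}[B]+S_H[B,\chi]
\end{equation}
is the refined Gribov-Zwanziger action of the Landau gauge, with multiplier $\tau$ and ghosts $(\bar\eta,\eta)$.

\subsection{The BRST invariance and the class of gauges}

The nilpotent BRST transformations are
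\begin{equation}
sA_\mu=-D_\mu(A)c\,,\quad sc=c^2\,,\quad sh=c\,h\,,\quad s\bar c=b\,,\quad sb=0\,,\quad s\chi=0\,.
\end{equation}
They imply $sB_\mu=0$. The gauge is fixed by adding $s\Psi$, with
\begin{equation}
\Psi=\int d^4x\;\bar c^a\Big(\partial_\mu A^a_\mu-\frac{g^2}{2}\,\alpha^{ab}b^b+\kappa^{abc}A^b_\mu A^c_\mu+g^2\beta^{abc}\,\bar c^bc^c\Big)\,. \label{Psi}
\end{equation}
Let $\mathcal{N}$ be the group generated by the conjugations with constant diagonal unitary matrices, by the conjugations with permutation matrices, and by complex conjugation of the matrices. We require only that the real tensors $(\alpha,\kappa,\beta)$ be invariant under $\mathcal{N}$ and that $\alpha\geq0$.

Denote by $P_D$ and $P_O$ the projectors on the diagonal and off-diagonal parts of $\g$. The linear covariant gauges have $\alpha^{ab}=\alpha\delta^{ab}$ and $\kappa=\beta=0$. The Curci-Ferrari gauges have, in addition, $\beta^{abc}\propto\alpha f^{abc}$. The maximal Abelian gauge corresponds to $\kappa^{abc}A^b_\mu A^c_\mu=[P_DA_\mu,P_OA_\mu]^a$, with $\beta$ supplying the quartic ghost couplings. The interpolating gauges of \cite{Interp} also belong to the class.

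Let $V$ be the space of all complex $N\times N$ matrices, regarded as a real vector space. We shall need two elementary facts.
\begin{itemize}
\item[(a)] The $\mathcal{N}$-invariant elements of $V$ are the real multiples of $\mathbf{1}$. In particular, $\g$ contains no non-zero invariant element.
\item[(b)] Every linear map $\g\to V$ commuting with $\mathcal{N}$ is of the form $w_DP_D+w_OP_O$, with $w_D$ and $w_O$ real.
\end{itemize}
For (a), the three kinds of generators force the matrix to be, in turn, diagonal, proportional to $\mathbf 1$, and real. For (b), extend the map complex linearly to all traceless matrices. The matrix units $E_{ij}$, $i\neq j$, have distinct non-zero weights under the diagonal group. Each of them is therefore mapped to a multiple of itself, and diagonal matrices are mapped to diagonal matrices. The permutations make all the multiples equal to one number $w_O$. The traceless diagonal matrices carry an irreducible representation of the permutation group, which occurs once among the diagonal matrices, so they are multiplied by one number $w_D$. Complex conjugation makes both numbers real.

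In particular, $\alpha=\alpha_DP_D+\alpha_OP_O$.

\subsection{Choosing the Stueckelberg field}

We equip $V$ with the scalar product $(X,X')=2\,{\rm Re}\,\tr\,X^\dagger X'$, for which the $t^a$ are orthonormal, and we call $P$ the orthogonal projector on $\g$. As elementary field we take, instead of $\xi=\ln h$,
\begin{equation}
\zeta=Ph=\frac12(h-h^\dagger)-\frac{1}{2N}\,\tr(h-h^\dagger)\,\mathbf 1=\xi+\frac16P(\xi^3)+O(\xi^5)\,. \label{zeta}
\end{equation}
This relation can be inverted as a formal power series, so that
\begin{equation}
h=\zeta+\sigma(\zeta)\,,\qquad\sigma(\zeta)\in\g^\perp\,,\qquad\sigma(0)=\mathbf{1}\,.
\end{equation}
The change of variables is local and has unit Jacobian in dimensional regularization. It does not alter the model.

We regulate the infrared as in \cite{Rxi}, but with $\zeta$ in the place of $\xi$. The action to be studied is thus
\begin{equation}
S=S_{\rm YM}[A]+S_H[B,\chi]+s\Psi+s\int d^4x\;\bar c^a(\mu^2)^{ab}\zeta^b\,,\qquad\mu^2=\mu_D^2P_D+\mu_O^2P_O\,. \label{S}
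\end{equation}
For $\mu=0$ and a linear covariant gauge, it is the action of \cite{Full}.

\subsection{Introducing the external sources}

The complete classical action is
\begin{eqnarray}
\Sigma&=&S_{\rm YM}[A]+S_H[B,\chi]+s\Psi+s\int d^4x\;\bar c^a(\rho^a,h)\nonumber\\
&&+\int d^4x\,\Big[\Omega^a_\mu\,sA^a_\mu+L^a\,sc^a+(K,sh)+(Y,h)+\J^a_\mu B^a_\mu\Big]\,. \label{Sigma}
\end{eqnarray}
All sources are inert under $s$. The source $Y$ takes values in $\g^\perp$ and couples to $\sigma(\zeta)$. The sources $K$ and $\rho^a$ take values in $V$. Expression \eqref{S} is recovered for
\begin{equation}
\rho^a\big|_{\rm phys}=(\mu^2)^{ab}t^b\,, \label{phys}
\end{equation}
with the other sources set to zero. Perturbation theory is developed around these values.

\section{Symmetries and Ward identities}

The action $\Sigma$ has the following properties.
\begin{itemize}
\item The Slavnov-Taylor identity:
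\begin{equation}
\int d^4x\,\bigg[\frac{\delta\Sigma}{\delta\Omega^a_\mu}\frac{\delta\Sigma}{\delta A^a_\mu}+\frac{\delta\Sigma}{\delta L^a}\frac{\delta\Sigma}{\delta c^a}+b^a\frac{\delta\Sigma}{\delta\bar c^a}+\Big(\frac{\delta\Sigma}{\delta K}\,,\,\frac{\delta\Sigma}{\delta\zeta}-Y\Big)\bigg]=0\,. \label{ST}
\end{equation}
Since $\delta\Sigma/\delta\zeta\in\g$ and $Y\in\g^\perp$, this is the equation $s\Sigma=\int(Y,sh)$.

\item The right rigid symmetry. For a constant $X\in\g$, let
\begin{equation}
\delta_Xh=hX\,,\qquad\delta_XK=KX\,,\qquad\delta_X\rho^a=\rho^aX\,,
\end{equation}
so that $\delta_X\zeta=P(hX)$ and $\delta_XB_\mu=[B_\mu,X]$. All color indices of $\chi$ and $\J$ are rotated like that of $B_\mu$, while $(A,b,c,\bar c,\Omega,L,Y)$ are left fixed. Every term of $\Sigma$ is invariant except $(Y,h)$, whatever the choice of $\Psi$. Using $h=\zeta+\delta\Sigma/\delta Y$, we get
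\begin{equation}
\int d^4x\,\bigg(\Big(\zeta+\frac{\delta\Sigma}{\delta Y}\Big)X\,,\,\frac{\delta\Sigma}{\delta\zeta}-Y\bigg)+r_X\Sigma=0\,, \label{R}
\end{equation}
where $r_X$ is the part of $\delta_X$ which acts, linearly, on $(\chi,\J,K,\rho)$.

\item The invariance under $\mathcal{N}$, acting simultaneously on all matrices and color indices. This action is linear on $\zeta$ and preserves \eqref{phys}.

\item The separate conservation of the $c$-, $\eta$- and $\omega$-numbers of Appendix~B. For $\gamma=0$ the $\varphi$-number is conserved too.

\item The derivative couplings. After an integration by parts, $\tau$, $\bar\eta$ and $\bar\omega$ enter the interaction vertices only through $\partial_\mu\tau$, $\partial_\mu\bar\eta$ and $\partial_\mu\bar\omega$. For $\gamma=0$ the same is true of $\bar\varphi$. In a one-particle irreducible (1PI) loop graph, each such external leg therefore carries a factor of its own momentum.
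\end{itemize}

\section{Renormalization}

We use dimensional regularization, with $d=4-2\epsilon$, and minimal subtraction. Powers of the renormalization scale $\nu$ are left implicit, and field independent constants are dropped. We rely on the general theorems of this scheme \cite{BM,Collins}:
\begin{itemize}
\item Local changes of variables have unit Jacobian, and the regularized 1PI functional $\Gamma$ obeys the Ward identities of the bare action.
\item If $\Gamma$ is finite through $n-1$ loops, its $n$-loop pole part is an integrated local functional of dimension four, polynomial in all mass parameters. Its mass independent part does not depend on which mass terms regulate the infrared.
\end{itemize}
The counterterms are also polynomial in $\alpha$ at each order. It is thus enough to treat the case in which $m^2$, $M^2$, $\mu^2_{D,O}$ and $\alpha_{D,O}$ are positive. Appendix~A shows that no infrared divergence then occurs.

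\subsection{The bare action}

We take two results from the literature.

The first concerns ordinary Yang-Mills theory, with action $S_{\rm YM}+s\Psi+\int(\Omega\,sA+L\,sc)$ \cite{ZJ,BBH,PS}. Its counterterms are a multiple of $S_{\rm YM}$ plus a term which is exact under the linearized Slavnov-Taylor operator. Consequently it is made finite by
\begin{equation}
g_0=Z_gg\,,\quad A_0=Z_AA\,,\quad c_0=Z_cc\,,\quad\Omega_0=Z_A^{-1}\Omega\,,\quad L_0=Z_c^{-1}L\,,\quad\Psi\to\Psi_0\,. \label{ZYM}
\end{equation}
Here $Z_A$ and $Z_c$ are matrices of the form (b). The functional $\Psi_0$ contains the same monomials as \eqref{Psi}, with renormalized $\mathcal N$-invariant coefficients, including that of $\bar c\,\partial A$. With this convention $b$ and $\bar c$ are not rescaled. The factor $Z_g$ does not depend on $\Psi$. We denote by
\begin{equation}
z=Z_A\big|_{\rm Landau}
\end{equation}
the number to which $Z_A$ reduces for $\alpha=\kappa=\beta=0$.

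The second result concerns the Landau gauge action $S_L[B,\chi]+\int\J B$, with $B$ elementary \cite{Zwanziger,RGZ,More}. It is made finite by $g_0=Z_gg$, $B_0=zB$ and\footnote{The action of these references contains one more vertex, of the form $\partial\bar\omega\,(D\eta)\,\varphi$. It raises the $\eta$-number and no vertex lowers it. Hence it does not occur in graphs of zero $\eta$-number, which are the only ones present here. Also, only the product of the factors of $\omega$ and $\bar\omega$ matters for these graphs.}
\begin{eqnarray}
&(\tau,\J)_0=z^{-1}(\tau,\J)\,,\qquad(\eta,\bar\eta,\varphi,\bar\varphi,\omega,\bar\omega)_0=z^{-1/2}(\eta,\bar\eta,\varphi,\bar\varphi,\omega,\bar\omega)\,,&\nonumber\\
&\gamma_0^2=z^{-1/2}\gamma^2\,,\qquad m_0^2=z^{-1}m^2\,,\qquad M_0^2=z\,M^2\,.& \label{ZL}
\end{eqnarray}

We now define the bare action $\Sigma_0$ by inserting in \eqref{Sigma} the substitutions \eqref{ZYM}, \eqref{ZL} and
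\begin{equation}
\zeta_0=Z_h\,\zeta\,,\qquad(Y,K)_0=Z_h^{-1}(Y,K)\,,\qquad\rho^a_0=R^{ab}\rho^b\,. \label{Zh}
\end{equation}
The factor $Z_h$ is a real number. The $R^{ab}$ are constant $N\times N$ matrices, multiplying $\rho^b$ from the left, such that the map $\rho\to\rho_0$ commutes with $\mathcal{N}$. In $\Sigma_0$ the composite fields are $h_0=\zeta_0+\sigma(\zeta_0)$ and $B_0=h_0^{-1}A_0h_0+h_0^{-1}\partial h_0$. Our main result is the following.

\begin{quote}
\emph{For every $N\geq2$ and every gauge fixing of the class \eqref{Psi}, the factors $Z_h$ and $R$ can be chosen, independently of $(\gamma,m,M,\mu)$, in such a way that the 1PI functional $\Gamma$ of $\Sigma_0$ is ultraviolet finite to all orders.}
\end{quote}

By (b), the matrices $R$ map the physical value \eqref{phys} to a value of the same form. They amount to a linear renormalization of $(\mu_D^2,\mu_O^2)$, so that the action \eqref{S} reproduces itself.

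For any $Z_h$ and $R$, the action $\Sigma_0$ has all the properties of Sect.~3 as a functional of the renormalized variables. Indeed, the factors cancel in each term of \eqref{ST} and \eqref{R}, and left multiplication by $R^{ab}$ commutes with $r_X$.

\subsection{Two exact reductions}

We first look at two sectors in which the functional integral can be reduced to a known one. Both reductions are forms of the Faddeev-Popov argument; see \cite{Universal,LKF} for related uses in this model. They hold for arbitrary $Z_h$ and $R$. We denote by $W$ the connected functional, defined by $e^{-W}=\int\mathcal D\Phi\,\exp(-\Sigma_0-\int J_\Phi\Phi)$.

\paragraph{The Yang-Mills sector.} In $\Sigma_0$, set the masses and $(\rho,K,Y,\J)$ to zero. To regulate the infrared, add instead
\begin{equation}
\lambda\int d^4x\,\Big(\frac{1}{2g^2}A^a_\mu A^a_\mu-\bar c^ac^a\Big)\,,\qquad\lambda>0\,, \label{lambda}
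\end{equation}
together with the $\lambda$-dependent counterterms which this soft term requires in ordinary Yang-Mills theory. Call $\Gamma^\lambda$ the resulting 1PI functional, and $\Gamma^\lambda_{\rm YM}$ the finite 1PI functional of Yang-Mills theory with the same addition. Then
\begin{equation}
\Gamma^\lambda\big|_{\chi=0}=\Gamma^\lambda_{\rm YM}[A,b,c,\bar c,\Omega,L]\qquad\mbox{for arbitrary }\zeta\,. \label{redYM}
\end{equation}

To see this, switch on the sources $J_\Phi$ of $(A,b,c,\bar c)$ and of $\tau$ only. The determinants of $(\bar\varphi,\varphi)$ and $(\bar\omega,\omega)$ cancel. The integrals over $\tau$ and $(\bar\eta,\eta)$ leave
\begin{equation}
\int\mathcal{D}\zeta\;\delta\big(z^{-1}\partial_\mu B_{0\mu}+J_\tau\big)\,\det\big(\partial_\mu D_\mu(B_0)\big)\,.
\end{equation}
This is a constant, because a variation $\delta h_0=h_0\theta$ gives $\delta(\partial B_0)=\partial D(B_0)\theta$, and the constraint has a unique solution in perturbation theory. Hence $W$ equals the Yang-Mills functional and does not depend on $J_\tau$.

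It follows that the classical field $\tau=\delta W/\delta J_\tau$ vanishes. The other classical fields $\chi$ vanish by number conservation. The classical field $\zeta$ is arbitrary, since at lowest order $\partial^2\zeta=-\partial A-J_\tau$. The Legendre transformation then gives \eqref{redYM}.

\paragraph{The Landau sector.} Return to $\Sigma_0$, with all its masses and with $\lambda=0$. Set to zero $(\Omega,L,K,Y)$ and the sources $J_\Phi$ of $(A,\zeta,b,c,\bar c)$. Then
\begin{equation}
W[\J,J_\chi,\rho]=W_L[\J,J_\chi]\qquad\mbox{for arbitrary }\rho\,, \label{redL}
\end{equation}
where $W_L$ is the finite connected functional of the Landau gauge theory.

To see this, make the local change of variables $(A_0,\zeta_0)\to(B_0,\zeta_0)$. The action becomes the bare Landau gauge action plus $s\Lambda$, where $\Lambda=\Psi_0+\int\bar c^a(\rho_0^a,h_0)$ and $s$ acts on the bare fields. The fields $(\zeta,b,c,\bar c)$ occur only in $s\Lambda$. Since $B_0$ and $\rho_0$ are inert under $s$, any variation of them gives
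\begin{equation}
\delta\int\mathcal{D}(\zeta,b,c,\bar c)\,e^{-s\Lambda}=-\int\mathcal{D}(\zeta,b,c,\bar c)\;s\big(\delta\Lambda\,e^{-s\Lambda}\big)=0\,.
\end{equation}
The integral is therefore a constant, which proves \eqref{redL}.

\subsection{General case}

We proceed by induction on the number of loops. Suppose that $Z_h$ and $R$ have been chosen so that $\Gamma$ is finite through $n-1$ loops, and let $\Theta$ be its $n$-loop pole part. We have to show that $\Theta$ vanishes for a suitable choice of the $n$-loop coefficients of $Z_h$ and $R$. Notice that $\Theta$ depends on $\mu^2$ only through $\rho$.

We sort the monomials of $\Theta$ into four groups,
\begin{equation}
\Theta=\Theta_4+\Theta_3+\Theta_2+\Theta_0\,,
\end{equation}
using the dimensions given in Appendix~B.
\begin{itemize}
\item $\Theta_4$ contains $Y$ or $K$. These sources have dimension four, so number conservation gives
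\begin{equation}
\Theta_4=\int d^4x\,\big[(Y,u(\zeta))+(K,c^av^a(\zeta))\big]\,,
\end{equation}
with power series $u(\zeta)\in\g^\perp$ and $v^a(\zeta)\in V$.

\item $\Theta_3$ contains $\J$ or a field $\chi$. Each such monomial has a factor of dimension three. For $\J$ this is evident. The field $\tau$ occurs as $\partial\tau$. The presence of $\eta$ or $\bar\eta$ implies a factor $\partial\bar\eta$, and that of $\omega$ or $\bar\omega$ implies a factor $\partial\bar\omega\,\omega$. The presence of $\varphi$ or $\bar\varphi$ implies a factor $\gamma^2\varphi$, $\gamma^2\bar\varphi$ or $\partial\bar\varphi\,\varphi$. The rest of the monomial has dimension one. It cannot contain $(b,\bar c,\Omega,L,\rho)$, and hence it cannot contain $c$. Thus $\Theta_3=\Theta_3[A,\zeta,\chi,\J]$.

\item $\Theta_2$ consists of the other monomials which contain $\rho$ or a mass. These have dimension two, so that
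\begin{equation}
\Theta_2=\int d^4x\,\big(b^aE^a+\bar c^aG^{ab}c^b\big)+\Theta_2'[A,\zeta,\rho]\,, \label{Theta2}
\end{equation}
where $E$ and $G$ are functions of $\zeta$ without derivatives, linear and homogeneous in $(\rho,\gamma^2,m^2,M^2)$.

\item $\Theta_0[A,\zeta,b,c,\bar c,\Omega,L]$ is the remainder. It contains no mass.
\end{itemize}

\paragraph{The term $\Theta_0$.} Suppose that $\Gamma^\lambda$ is finite through $k-1$ loops, with $k\leq n$, and consider its $k$-loop pole part. A monomial containing $\lambda$ cannot contain $\chi$, since by the count above it would have dimension at least five. Such monomials are then excluded by \eqref{redYM}.

The $\lambda$-independent monomials form the $k$-loop pole part of $\Gamma$, taken at vanishing masses and vanishing $(\rho,K,Y,\J)$. For $k<n$ this is zero. By induction on $k$, the functional $\Gamma^\lambda$ is finite through $n-1$ loops. For $k=n$, the pole part at $\chi=0$ is $\Theta_0$, and \eqref{redYM} gives
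\begin{equation}
\Theta_0=0\,. \label{Theta0}
\end{equation}
In particular $\Theta$ does not depend on $\Omega$ and $L$. The $n$-loop pole parts of the identities \eqref{ST} and \eqref{R} for $\Gamma$ therefore read
\begin{eqnarray}
s\Theta+\int d^4x\,\Big(\frac{\delta\Theta}{\delta K}\,,\,\frac{\delta\Sigma}{\delta\zeta}-Y\Big)&=&0\,,\label{linST}\\
\delta_X\Theta+\int d^4x\,\Big(uX\,,\,\frac{\delta\Sigma}{\delta\zeta}-Y\Big)&=&0\,.\label{linR}
\end{eqnarray}

\paragraph{The source $Y$.} By (a), $u(0)$ is a real multiple of $\mathbf{1}$. The bare action contains the term $Z_h^{-1}(Y,\sigma(Z_h\zeta))$. Adding $\delta Z$ to the $n$-loop coefficient of $Z_h$ thus changes $u(0)$ by $-\delta Z\,\mathbf{1}$. We fix that coefficient by the condition
\begin{equation}
u(0)=0\,. \label{norm}
\end{equation}
Eqs.~\eqref{Theta0}--\eqref{linR} remain true, because they were derived for any value of it.

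The terms of \eqref{linR} which are linear in $Y$ give
\begin{equation}
(t^a,hX)\,\frac{\partial u}{\partial\zeta^a}=(1-P)(uX)-(t^a,uX)\,\frac{\partial\sigma}{\partial\zeta^a}\,. \label{ueq}
\end{equation}
Assume that $u\neq0$, and let $u_k$ be its homogeneous part of lowest degree in $\zeta$. By \eqref{norm}, $k\geq1$. The right-hand side of \eqref{ueq} has degree at least $k$, while $(t^a,hX)=X^a+O(\zeta)$. The terms of degree $k-1$ then give $X^a\,\partial u_k/\partial\zeta^a=0$ for all $X$, which is a contradiction. Hence
\begin{equation}
u=0\,,\qquad\delta_X\Theta=0\,. \label{inv}
\end{equation}
This is the step at which one constant replaces the power series of the earlier proofs.

\paragraph{The source $K$.} Eq.~\eqref{inv} gives $\delta_Xv^a=v^aX$, that is, $\delta_X(v^ah^{-1})=0$. A power series in $\zeta$ which is annihilated by all $\delta_X$ is constant, by the lowest degree argument just used. Therefore $c^av^a(\zeta)=v(c)\,h$, with a constant linear map $v:\g\to V$. By (b), $v=v_DP_D+v_OP_O$.

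In particular $v(c)$ lies in $\g$, so the variation $\delta\zeta=P(v(c)h)$ induces $\delta h=v(c)h$. The terms of \eqref{linST} which are linear in $K$ then give $v(c^2)=v(c)\,c+c\,v(c)$, or
\begin{equation}
v([X,X'])=[v(X),X']+[X,v(X')]\,,\qquad X,X'\in\g\,.
\end{equation}
Taking $X$ diagonal and $X'$ off-diagonal, we find $v_D=0$. Taking both off-diagonal, with a non-zero diagonal commutator, we find $v_D=2v_O$. Hence $v=0$ and $\Theta_4=0$. Eq.~\eqref{linST} now reduces to
\begin{equation}
s\Theta_2=0\,,\qquad s\Theta_3=0\,.
\end{equation}

\paragraph{The fields $b$ and $\bar c$.} The functional $\Theta_2-s\int\bar c^aE^a$ is BRST invariant and has the form $\int\bar c^aG'^{ab}c^b+\Theta_2'$. The only $b$-dependent term of its variation is $\int b^aG'^{ab}c^b$. Thus $G'=0$ and
\begin{equation}
\Theta_2=s\int d^4x\;\bar c^aE^a+\Theta_2'\,,\qquad s\Theta_2'=0\,.
\end{equation}
Write $E^a=e^a(\zeta)+(\rho^b,E^{ab}(\zeta))$, where $e^a$ is linear in the masses. Eq.~\eqref{inv} gives $\delta_Xe^a=0$ and $\delta_XE^{ab}=E^{ab}X$. The first equation makes $e^a$ constant, and then it vanishes by (a). The second gives $E^{ab}(\zeta)=E^{ab}(0)\,h$. Consequently
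\begin{equation}
s\int d^4x\;\bar c^aE^a=s\int d^4x\;\bar c^a\big(E^{ab}(0)^\dagger\rho^b,h\big)\,.
\end{equation}
We cancel this term by adding $-E^{ab}(0)^\dagger$ to the $n$-loop coefficient of $R^{ab}$. This addition commutes with $\mathcal{N}$, and it changes no other term of $\Theta$.

\paragraph{The invariant terms.} We are left with $\Theta=\Theta_2'+\Theta_3$, a BRST invariant functional of $(A,\zeta,\chi,\J,\rho)$. Use $(B,\zeta)$ as variables instead of $(A,\zeta)$. Then $s$ acts only on $\zeta$, and $s\zeta=P(ch)$ is an invertible linear function of $c$. So $\Theta$ does not depend on $\zeta$ at fixed $B$.

The coefficient of $\J_\mu$ has dimension one. By number conservation, Lorentz invariance and \eqref{inv}, it is proportional to $B_\mu$. Hence
\begin{equation}
\Theta=a_1\int d^4x\,\J^a_\mu B^a_\mu+I[B,\chi,\rho]\,,
\end{equation}
where every monomial of $I$ contains a field $\chi$, a source $\rho$ or a mass.

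Since $\Gamma$ is finite through $n-1$ loops, the $n$-loop pole part of $W$ is $\Theta$ evaluated on the solution of the classical equations with sources. Choose the sources as in \eqref{redL}, so that this pole part vanishes. Differentiating the tree approximation of \eqref{redL} with respect to $\J$ and $J_\chi$, we see that $B$ and $\chi$ solve the classical equations of the Landau gauge theory. They can be given arbitrary values by a choice of $(\J,J_\chi)$, and $\J=-\delta S_L/\delta B$. We obtain the identity
\begin{equation}
I[B,\chi,\rho]=a_1\int d^4x\;B^a_\mu\frac{\delta S_L}{\delta B^a_\mu}\,.
\end{equation}
The part of the right-hand side which contains neither $\chi$ nor a mass is $a_1\int B\,\delta S_{\rm YM}/\delta B$. The left-hand side has no such part. Therefore $a_1=0$ and $I=0$.

We have shown that $\Theta=0$. The coefficients chosen for $Z_h$ and $R$ are dimensionless pole terms, so they are independent of all mass parameters. The induction is complete, and the statement of Sect.~4.1 is proven.

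\subsection{Consequences}

The matrix field $Z_h^{-1}h_0$ has components $\zeta$ and $\delta\Sigma_0/\delta Y$, and $z^{-1}B_0=\delta\Sigma_0/\delta\J$. Both have finite Green functions, for any number of insertions. There is no conflict with the non-linear renormalization found in \cite{Amin,Full,Rxi}. The field $\ln h$ is a non-linear function of $\zeta$, and as a composite operator it needs subtractions of its own. These are not needed for the Green functions of $h$, of $A^h_\mu$ or of the other fields.

By \eqref{redL}, the Green functions of $A^h_\mu$ and $\chi$ are those of the Landau gauge. The constant dropped in \eqref{redL} is independent of the masses, so the gap equations are also the same. A gauge invariant operator obeys $\mathcal{O}[A]=\mathcal{O}[B]$, and its correlation functions coincide with the Landau gauge ones as well. This extends the universality property of \cite{Universal} to the gauges of our class which break color invariance.

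If $\Psi$ is color invariant, then so is $R$, and one may take $\mu_D=\mu_O$. In the linear covariant gauges, moreover, $b$ enters no interaction vertex of \eqref{S}. The terms containing $b$ then receive no counterterm, and
\begin{equation}
\mu_0^2=Z_h^{-1}\mu^2\,. \label{mu}
\end{equation}
In these gauges $Z_h$ is the only factor which is not supplied by ordinary Yang-Mills theory. For $\gamma=0$ the same conclusion applies to the massive model of \cite{Amin,Rxi}.

We finally point out that \eqref{ZL} involves $z$ and not $Z_A$. In the linear covariant gauges, the standard one-loop values are
\begin{equation}
Z_A=1-\frac{(3+\alpha)Na}{4\epsilon}\,,\qquad z=1-\frac{3Na}{4\epsilon}\,. \label{ZA}
\end{equation}
For the truncated model, the relation given in \cite{Aspects} reads $\varphi_0=Z_A^{-1/2}\varphi$ in our notation. It can hold only for $\alpha=0$, because the one-loop self-energy of $\varphi$ in that model involves only the transverse part of the gauge field and is independent of $\alpha$.

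\section{The factor $Z_h$ at two loops}

Condition \eqref{norm} says that $Z_h^{-1}\langle\tr\,h_0\rangle$ is finite. Only vacuum integrals are therefore needed. At one loop, $\langle h_0\rangle=\mathbf{1}+\frac12\langle\zeta^2\rangle$, and the propagator \eqref{zz} gives, in any gauge of the class,
\begin{equation}
Z_h=1-\frac{a}{\epsilon}\,\frac{N-1}{4}\Big(\alpha_O+\frac{\alpha_D}{N}\Big)+O(a^2)\,. \label{Zh1}
\end{equation}

We now go to the next order in the linear covariant gauges, with $\gamma=m=M=0$. Use the variables $(B_0,\zeta_0)$ and define
\begin{equation}
f=\partial_\mu A_{0\mu}+\hat\mu^2\zeta_0\,,\qquad\hat\mu^2=Z_AZ_h^{-1}\mu^2\,.
\end{equation}
By \eqref{mu}, the $b$-dependent part of the bare action is $\int(Z_A^{-1}b^af^a-\frac12g^2\alpha\,b^ab^a)$. The determinant of $(\bar c,c)$ is the Jacobian of the map $\zeta_0\to f$. Hence $f$ is a Gaussian white noise of variance $Z_A^2g^2\alpha$, independent of the Landau gauge field $B_0$.

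For the expansion it is convenient to write $h_0=e^\xi$. From $A_0=h_0B_0h_0^{-1}-\partial h_0\,h_0^{-1}$ and $\partial B_0=0$, we have, up to quartic terms,
\begin{eqnarray}
(-\partial^2+\hat\mu^2)\,\xi&=&f+[B_{0\mu},\partial_\mu\xi]+\frac12[\xi,\partial^2\xi]+\frac16\partial_\mu[\xi,[\xi,\partial_\mu\xi]]\nonumber\\
&&-\frac{\hat\mu^2}{6}P(\xi^3)-\frac12\partial_\mu[\xi,[\xi,B_{0\mu}]]\,. \label{xi}
\end{eqnarray}
We solve this equation by iteration, $\xi=\xi_1+\xi_2+\xi_3+\dots$, where $\xi_j$ has degree $j$ in $(f,B_0)$. The last term of \eqref{xi} is linear in $B_0$ and averages to zero at the order considered. We use the notation $\int_p=\int d^dp/(2\pi)^d$ and
\begin{equation}
G_p=\frac{1}{p^2+\mu^2}\,,\qquad\Delta=\int_pG_p^2\,,\qquad q=p-k\,,\qquad p_\perp^2=p^2-\frac{(p\cdot k)^2}{k^2}\,.
\end{equation}
The color algebra needed is $[t^a,[t^a,X]]=-NX$ and $t^at^aX+t^aXt^a+Xt^at^a=-(3C_F-\frac N2)X$.

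Contracting one pair of fields inside $\xi_3$ gives $G_p\Pi(p)\,\xi_1(p)$, and the two-point function of $\xi_2$ is $\delta^{ab}g^2\alpha\,G_p^2\,\Xi(p)$, where
\begin{eqnarray}
\Pi(p)&=&Ng^2\int_k\Big[\frac{p_\perp^2}{k^2}G_q-\frac\alpha4(k^2-q^2)(k^2-p^2)G_k^2G_q\Big]\nonumber\\
&&+\frac{g^2\alpha\Delta}{6}\Big[Np^2+\Big(3C_F-\frac N2\Big)\mu^2\Big]\,,\label{Pi}\\
\Xi(p)&=&Ng^2\int_k\Big[\frac{p_\perp^2}{k^2}G_q^2+\frac\alpha8(k^2-q^2)^2G_k^2G_q^2\Big]\,.
\end{eqnarray}
The $\alpha$-dependent integrands simplify by means of
\begin{eqnarray}
(k^2-q^2)(k^2-p^2)G_k^2G_q&=&G_q-G_k+G_p^{-1}(G_k^2-G_kG_q)\,,\nonumber\\
(k^2-q^2)^2G_k^2G_q^2&=&(G_q-G_k)^2\,. \label{simp}
\end{eqnarray}

Eq.~\eqref{Pi} allows a first check of Sect.~4. Including the cubic term of \eqref{zeta}, the inverse of the mean response $\langle\delta\zeta_0/\delta f\rangle$ is, at one loop,
\begin{equation}
p^2+\hat\mu^2-\Pi(p)+\frac{g^2\alpha\Delta}{6}\Big(3C_F-\frac N2\Big)(p^2+\mu^2)=p^2\Big[1-\frac{(3+\alpha)Na}{4\epsilon}+\frac{C_F\alpha a}{2\epsilon}\Big]+\hat\mu^2+\mbox{finite}\,.
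\end{equation}
By \eqref{ZA} and \eqref{Zh1}, the square bracket equals $Z_AZ_h^{-1}$. Hence the propagator $\langle b\,\zeta\rangle=Z_AZ_h^{-1}\langle\delta\zeta_0/\delta f\rangle$ is made finite by the same $Z_h$ that was obtained from $\langle\tr\,h_0\rangle$.

We return to the two-loop calculation. Since $\langle\tr\,\xi^3\rangle=0$ by charge conjugation, and $\Delta\propto(\mu^2)^{-\epsilon}$, we have
\begin{eqnarray}
\frac1N\langle\tr\,h_0\rangle&=&1-\frac{C_Fg^2\alpha}{2}\Big[Z_A^{2-\epsilon}Z_h^\epsilon\,\Delta+\int_p\big(G_p^2\,\Xi+2G_p^3\,\Pi\big)\Big]\nonumber\\
&&+\frac{C_F}{24}\Big(3C_F-\frac N2\Big)(g^2\alpha\Delta)^2+O(g^6)\,. \label{trh}
\end{eqnarray}
Let $T_1=\int_pG_p=-2\mu^2\Delta/(d-2)$. We use the standard integral
\begin{equation}
\int_p\int_k\frac{G_pG_q}{k^2}=-\frac{d-2}{2(d-3)}\,\frac{T_1^2}{\mu^2}\,. \label{sunset}
\end{equation}
From $4p_\perp^2=2p^2+2q^2-k^2-(p^2-q^2)^2/k^2$, dropping scaleless integrals, it follows that
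\begin{equation}
\int_p\int_k\frac{p_\perp^2}{k^2}\,G_pG_q=\frac{d-1}{4(d-3)}\,T_1^2\,.
\end{equation}
The terms with $p_\perp^2$ in \eqref{trh} are one half of the second derivative of this expression with respect to $\mu^2$. For the other terms we use \eqref{simp} and $\mu^2\int_pG_p^3=\epsilon\Delta/2$. The result is
\begin{equation}
\int_p\big(G_p^2\,\Xi+2G_p^3\,\Pi\big)=g^2\Delta^2\Big[\frac{N(d-1)}{2(d-2)}+\frac{N\alpha}{3}+\epsilon\alpha\Big(\frac{C_F}{2}-\frac N4\Big)\Big]+\frac{Ng^2\alpha}{4}(T_2-\Delta^2)\,,
\end{equation}
where $T_2=\int_p\int_kG_p^2G_kG_q$. Replacing $G_k$ by $1/k^2$ changes $T_2$ by a convergent integral. The derivative of \eqref{sunset} then gives $T_2=\Delta^2/(d-2)+\mbox{finite}$.

Finally, write $g^2\Delta=a\ell/\epsilon$, with $\ell=\Gamma(1+\epsilon)(4\pi\nu^2/\mu^2)^\epsilon$. Up to finite terms and terms of order $a^3$,
\begin{equation}
\ln\frac{\langle\tr\,h_0\rangle}{N}=-\frac{C_F\alpha a\ell}{2\epsilon}\,Z_A^{2-\epsilon}Z_h^\epsilon-\frac{C_F\alpha a^2\ell^2}{\epsilon^2}\Big[\frac{N(3+\epsilon)}{8}+\frac{N\alpha(2-\epsilon)}{16}+\frac{\epsilon\,\alpha C_F}{4}\Big]\,.
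\end{equation}
On inserting \eqref{ZA} and \eqref{Zh1}, the poles proportional to $\ln\mu^2$ cancel, as Sect.~4 requires. The remaining poles give
\begin{equation}
\ln Z_h=-\frac{C_F\alpha\,a}{2\epsilon}+C_FN\alpha\,a^2\Big(\frac{3+\alpha}{8\epsilon^2}-\frac{8+\alpha}{16\epsilon}\Big)+O(a^3)\,. \label{Zh2}
\end{equation}
The anomalous dimension $\gamma_h=d\ln Z_h/d\ln\nu^2$, taken at fixed bare parameters, is then \eqref{gammah}.

Through two loops, $Z_h^2-1$ coincides with the $\alpha$-dependent part of the quark field renormalization factor $Z_2$, given in eq.~(30) of \cite{LKF}. This is natural, since $h$ carries the quark field from the Landau gauge to the linear covariant gauge. We do not claim that the equality persists at higher orders.

\section{Conclusion}

We have proven that the refined Gribov-Zwanziger action with the complete field $A^h_\mu$ is made finite, to all orders, by the finite set of factors \eqref{ZYM}, \eqref{ZL} and \eqref{Zh}. The result holds in all gauges of the class \eqref{Psi}, which includes the Curci-Ferrari and maximal Abelian gauges, and in the presence of a BRST exact infrared regulator. The power series which renormalizes the Stueckelberg field in \cite{Full,Amin,Rxi} is replaced by the single factor $Z_h$. Together with the known Yang-Mills factors, eq.~\eqref{Zh2} gives all the field dependent two-loop counterterms of the action \eqref{S} in the linear covariant gauges.

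Two questions are not settled here. First, the horizon function we have used is $H(A^h)$ in every gauge. We have not compared it with the different horizon function built from the Faddeev-Popov operator of the maximal Abelian gauge \cite{MAG}. Second, the ultraviolet counterterms remain valid at $\mu=0$, and the Green functions of $A^h_\mu$ and $\chi$ do not depend on $\mu$, but we have not studied the limit $\mu\to0$ of the gauge dependent Green functions.

\appendix

\section{Tree-level propagators and power counting}

At the linear level $B_\mu=A_\mu+\partial_\mu\zeta$. In terms of $f=\partial A+\mu^2\zeta$, the quadratic part of \eqref{S} is that of $S_L[B,\chi]$ plus
\begin{equation}
\int d^4x\,\Big[b^af^a-\frac{g^2}{2}\alpha^{ab}b^ab^b+\bar c^a(\partial^2-\mu^2)^{ab}c^b\Big]\,.
\end{equation}
Thus $(B,\chi)$ have their Landau gauge propagators and are uncorrelated with $(b,f)$, for which $\langle ff\rangle=g^2\alpha$, $\langle bf\rangle=1$ and $\langle bb\rangle=0$. In particular, omitting color indices,
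\begin{eqnarray}
\langle B_\mu B_\nu\rangle&=&\frac{g^2(p^2+M^2)}{(p^2+g^2m^2)(p^2+M^2)+2Ng^2\gamma^4}\Big(\delta_{\mu\nu}-\frac{p_\mu p_\nu}{p^2}\Big)\,,\nonumber\\
\langle\tau\tau\rangle&=&-\frac{1}{p^2}\Big(m^2+\frac{2N\gamma^4}{p^2+M^2}\Big)\,,\qquad\langle\partial B\;\tau\rangle=1\,.
\end{eqnarray}
The propagators of $\zeta$ and $A$ follow from $\zeta=(p^2+\mu^2)^{-1}(f-\partial B)$ and $A=B-\partial\zeta$. For instance,
\begin{equation}
\langle\zeta\zeta\rangle=\frac{g^2\alpha_D}{(p^2+\mu_D^2)^2}\,P_D+\frac{g^2\alpha_O}{(p^2+\mu_O^2)^2}\,P_O\,. \label{zz}
\end{equation}
At large momentum, $\langle\Phi\Phi'\rangle=O(p^{d_\Phi+d_{\Phi'}-4})$, with the dimensions $d_\Phi$ of Appendix~B. All vertices have dimension at most four, and finitely many graphs contribute to a given function at a given loop order. The tadpoles of the elementary fields vanish, by Lorentz invariance and (a).

For the infrared we use the criterion of \cite{LZ}. Assign degrees $r_\Phi$ such that $\langle\Phi\Phi'\rangle=O(p^{r_\Phi+r_{\Phi'}-4})$ at small momentum, and let each derivative count one. The 1PI functions at non-exceptional momenta are infrared convergent if all integrated vertices have degree at least four.

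For $m^2,M^2,\mu^2_{D,O}>0$, we can take $r=1$ for $(\tau,\eta,\bar\eta)$ and $r=2$ for the other fields. Since $\tau$ and $\bar\eta$ are differentiated, all vertices and bilinear counterterms have degree at least four. This remains true when one undifferentiated $\zeta$ is removed from a vertex, and it holds for the vertices of $\int\delta\Sigma/\delta\rho$. These are the zero momentum insertions which occur in the identity \eqref{R}.

With the regulator \eqref{lambda} and $\alpha_{D,O}>0$, the propagators among $(A,b,c,\bar c)$ are bounded, while $\langle\zeta\zeta\rangle=g^2\alpha/[p^2(p^2+\alpha\lambda)]$. We can take $r=2$ for $(A,b,c,\bar c)$ and $r=1$ for $(\zeta,\chi)$. Every monomial of $B_\mu$ then has degree at least two, and again all vertices have degree at least four.

\section{Tables of quantum numbers}

The dimensions and charges of the fields are as follows.
\begin{center}
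\begin{tabular}{|l|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
Fields&$A$&$b$&$\bar c$&$c$&$\zeta$&$\tau$&$\bar\eta$&$\eta$&$\bar\varphi$&$\varphi$&$\bar\omega$&$\omega$\\ \hline
Dimension&1&2&2&0&0&2&2&0&1&1&1&1\\ \hline
$c$-number&0&0&$-1$&1&0&0&0&0&0&0&0&0\\ \hline
$\eta$-number&0&0&0&0&0&0&$-1$&1&0&0&0&0\\ \hline
$\varphi$-number&0&0&0&0&0&0&0&0&$-1$&1&0&0\\ \hline
$\omega$-number&0&0&0&0&0&0&0&0&0&0&$-1$&1\\ \hline
\end{tabular}
\end{center}
The sources and parameters carry only $c$-number.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
Sources and parameters&$\Omega$&$L$&$K$&$Y$&$\J$&$\rho$&$\gamma^2,\,m^2,\,M^2,\,\lambda$\\ \hline
Dimension&3&4&4&4&3&2&2\\ \hline
$c$-number&$-1$&$-2$&$-1$&0&0&0&0\\ \hline
\end{tabular}
\end{center}
The anticommuting variables are $(c,\bar c,\eta,\bar\eta,\omega,\bar\omega,\Omega,K)$. Derivatives with respect to them act from the left.

\end{document}
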